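\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bN}{\boldsymbol{\mathcal{N}}}
\newcommand{\bC}{\boldsymbol{\mathcal{C}}}
\newcommand{\bF}{\boldsymbol{\mathcal{F}}}
\newcommand{\exc}{\boldsymbol{\omega}_{\boldsymbol{\mathcal{N}}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Conv}{Conv}

\title{Local excitations of generic states: \\
a short proof of the Buchholz--St{\o}rmer theorem}
\author{Claude}
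\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Buchholz and St{\o}rmer showed that the local excitations of a generic
state on a funnel of type~I$_\infty$ factors behave like pure states.
They correspond to rays, depend on these rays in a locally bicontinuous
way, are extreme in their convex hull and span a copy of an algebra of
finite rank operators. A short proof of these results is given. It rests
on one observation: a finite rank operator built from local excitations
of the GNS vector is determined by its traces against local observables.
This follows from a single identity and the fact that a factor and its
commutant together generate all bounded operators. The algebraic
statements then reduce to linear algebra and hold for factors of any
type. The continuity statement follows from a compactness argument,
which is the only place where the type~I property is needed.
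\end{abstract}

\section{Introduction}

In local quantum physics \cite{Ha} an infinite system is described by
algebras of observables attached to bounded regions. A state on these
algebras is in general mixed, and different rays in its
Gelfand--Naimark--Segal (GNS) space then give the same expectation
values. This ambiguity obstructs the definition of superpositions and
transition probabilities that is available for pure states \cite{RoRo}.
Buchholz and St{\o}rmer \cite{BuSt} found that it disappears for states
which are produced from a generic background by local operations.
The present article gives a short proof of their theorem.

The setting is a \textit{funnel} \cite{HaKaKa,Ta}, that is, an increasing
sequence of type~I$_\infty$ factors $\cN_n$, $n \in \NN$, with a common
unit and infinite dimensional relative commutants
$\cN_n' \cap \cN_{n+1}$. We put $\bN \doteq \bigcup_n \cN_n$ and fix a
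state $\omega$ on $\bN$ which is normal on each $\cN_n$. Passing to its
GNS representation, we regard the $\cN_n$ as factors on a separable
Hilbert space $\cH$, with $\omega = \langle \Omega, \cdot \ \Omega \rangle$.
The state is assumed to be \textit{generic}, which means that $\Omega$ is
cyclic for every $\cN_n' \cap \cN_{n+1}$. Its \textit{local excitations}
are the states
\[
\omega_A \doteq \omega(A^* \cdot A) \, , \qquad
A \in \bN \, , \quad \| A \Omega \| = 1 \, .
\]
They form a set $\exc$, with linear span $\Span \exc$ and algebraic convex
hull $\Conv \exc$. Whenever we write $\omega_A$, the normalization of $A$
is understood. The group of phase factors is denoted by $\TT$.

The theorem of Buchholz and St{\o}rmer, which is spread over Sects.~2--4
of \cite{BuSt}, makes four assertions.
(a)~The state $\omega_A$ determines the ray $\TT A$, so that excitations
can be superimposed.
(b)~The excitations are the extreme points of $\Conv \exc$.
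(c)~On bounded subsets of each $\cN_n$, norm convergence of the states
implies strong convergence of the operators up to phases, and
$|\omega(A^*B)|^2$ has the properties of a transition probability.
(d)~The space $\Span \exc$ is a *--algebra of finite rank operators, whose
minimal projections are the excitations and for which a spectral theorem
holds. All four assertions are stated in detail and proved below. The
interpretation in terms of primitive observables, given in Sect.~5 of
\cite{BuSt}, is a separate topic which we do not take up.

The original proof has two ingredients. Cyclicity is used to turn linear
relations between excitations into operator identities. The restriction
of $\omega$ to $\cN_n$ is then extended to a pure state on $\cN_{n+1}$,
and the associated minimal projection is inserted into these identities,
in a different way for each of the four assertions. The identification
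with finite rank operators comes last. The authors also remark that some
of their results could be obtained from the universal localizing maps
$\cB(\cH) \rightarrow \cN_{n+1}$ of \cite{BuDoLo}.

We obtain the identification first, and without pure extensions or
localizing maps. On the vectors in $\cN_n \Omega$, the action of an
operator $Z \in \cN_n'$ depends only on $Z \Omega$. By cyclicity, any
such $Z$ can therefore be imitated by local operators. Hence $\bN$
distinguishes the excitations as well as $\cN_n$ and $\cN_n'$ do together,
and these two algebras generate $\cB(\cH)$.

The step of moving a commuting operator onto a cyclic vector is familiar
from the Reeh--Schlieder theorem \cite{ReSch}, and it is also the first
step in \cite[Lem.~2.1]{BuSt}. Our contribution is to combine it with the
full commutant $\cN_n'$. The joint irreducibility of a factor and its
commutant goes back to Murray and von Neumann \cite{MuNe} and underlies
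the purification of factor states \cite{Wo}. A finite dimensional
relative of our lemma is the fact that an operation is determined by its
effect on one vector of maximal Schmidt rank \cite{Ch,DaLo}. None of these
works is needed in the proofs, which rely only on textbook facts about
von Neumann algebras \cite{KaRi}.

In Sect.~2 we prove the basic lemma and deduce (a) and (b). Assertion (c)
is established in Sect.~3 and assertion (d) in Sect.~4. The final section
records the weaker hypotheses under which the argument works.

\section{Superpositions and extreme points}

In this section we identify the linear span of the excitations with a
space of finite rank operators. Note first that $\Omega$ is separating
for $\bN$. Indeed, if $A \in \cN_n$ annihilates $\Omega$, it annihilates
the dense subspace $(\cN_n' \cap \cN_{n+1}) \, \Omega$.

Let $E_\Omega$ be the projection onto $\CC \Omega$ and put
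\[
\bF \doteq \Span \, \{ A E_\Omega B^* : A, B \in \bN \} \, .
\]
Since $E_\Omega C E_\Omega = \omega(C) E_\Omega$ for $C \in \bN$, this is
a *--algebra of finite rank operators, whose ranges lie in $\bN \Omega$.
By polarization it is spanned by the operators
$P_A \doteq A E_\Omega A^*$ with $\| A \Omega \| = 1$, which are the
projections onto $\CC A \Omega$. For $T \in \bF$ we define a functional
on $\bN$ by
\[
\Phi(T)(C) \doteq \Tr (T C) \, , \qquad C \in \bN \, ,
\]
where $\Tr$ is the trace on $\cB(\cH)$. Then $\Phi(P_A) = \omega_A$.

\begin{lemma} \label{basic}
The map $\Phi$ is a linear bijection from $\bF$ onto $\Span \exc$.
\end{lemma}

\begin{proof}
Only injectivity needs proof. Let $T = \sum_j A_j E_\Omega B_j^*$ satisfy
$\Phi(T) = 0$, and choose $n$ such that $\cN_n$ contains the finitely many
operators $A_j, B_j$. For $C \in \cN_n$ and $Z \in \cN_n'$ one has
\begin{equation} \label{identity}
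\Tr (T C Z) = \sum_j \langle B_j \Omega, C Z A_j \Omega \rangle
= \Big\langle \sum_j A_j^* C^* B_j \Omega , \ Z \Omega \Big\rangle \, .
\end{equation}
The left hand side vanishes for $Z \in \cN_n' \cap \cN_{n+1}$, because
then $CZ \in \bN$. The corresponding vectors $Z \Omega$ are dense, so the
first entry of the last scalar product is zero. Hence $\Tr(TCZ) = 0$ for
\textit{all} $Z \in \cN_n'$. The products $CZ$ span a unital *--algebra
with commutant $\cN_n' \cap \cN_n = \CC 1$, which is weakly dense in
$\cB(\cH)$ by the bicommutant theorem. As $T$ has finite rank,
$\Tr(T \, \cdot \,)$ is weakly continuous. It therefore vanishes on
$\cB(\cH)$, and $T = 0$.
\end{proof}

Thus the states $\omega_A$ satisfy exactly the same linear relations as
the one--dimensional projections $P_A$. Assertions (a) and (b), which are
Propositions~2.2 and 2.4 of \cite{BuSt}, follow at once.

\begin{proposition} \label{lift}
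Let $\omega_A, \omega_B \in \exc$. Then $\omega_A = \omega_B$ if and only
if $B \in \TT A$. Hence $\omega_A \mapsto \TT A$ is a bijection from
$\exc$ onto the set of normalized rays in $\bN$.
\end{proposition}

\begin{proof}
By the lemma, $\omega_A = \omega_B$ is equivalent to $P_A = P_B$, that is,
to $B \Omega \in \TT A \Omega$. Since $\Omega$ is separating, this is
equivalent to $B \in \TT A$.
\end{proof}

The linear structure of $\bN$ can therefore be used to superimpose
excitations: the coherent superpositions of $\omega_A$ and $\omega_B$ are
the states $\omega_{aA + bB}$, where $a, b \in \CC$ and
$\| (aA + bB) \Omega \| = 1$. Mixtures are treated in the same way.

\begin{proposition} \label{extreme}
Let $\omega_A = \sum_{m=1}^M p_m \, \omega_{A_m}$, where all $p_m > 0$.
Then $\omega_{A_m} = \omega_A$ for every $m$. Hence $\exc$ is the set of
extreme points of $\Conv \exc$.
\end{proposition}

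\begin{proof}
The lemma gives $P_A = \sum_m p_m P_{A_m}$. For $\xi \perp A \Omega$ it
follows that $\sum_m p_m |\langle A_m \Omega, \xi \rangle|^2 = 0$. So each
$A_m \Omega$ is parallel to $A \Omega$, and $\omega_{A_m} = \omega_A$.
Conversely, an extreme point of the convex hull of a set belongs to that
set.
\end{proof}

\section{Limits and transition probabilities}

We turn to assertion (c). Functionals on $\bN$ are given their usual norm,
the supremum of the modulus on the unit ball of $\bN$. The following
result is Proposition~2.3 of \cite{BuSt}. In our proof, compactness
provides limit points and Proposition~\ref{lift} shows that they all lie
on one ray.

\begin{proposition} \label{continuity}
Fix $n$ and let $A_m \in \cN_n$, $m \in \NN$, be a bounded sequence such
that the states $\omega_{A_m}$ form a Cauchy sequence in norm. Then there
are $A \in \cN_n$ and $t_m \in \TT$ such that $t_m A_m \rightarrow A$
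strongly and $\| \omega_{A_m} - \omega_A \| \rightarrow 0$.
\end{proposition}

\begin{proof}
Let $\varphi$ be the limit of the states $\omega_{A_m}$. It is normal on
$\cN_n$, being a norm limit of normal states. Closed balls in $\cN_n$ are
compact and metrizable in the weak operator topology, so every subsequence
of $(A_m)$ has a weakly convergent subsequence. Consider one, with limit
$A \in \cN_n$.

Since $\cN_n$ is a type~I factor, we can write
$\cH = \cK_1 \otimes \cK_2$ with $\cN_n = \cB(\cK_1) \otimes 1$. Let
$F = f \otimes 1$, where $f$ is a projection of finite rank. Weak and norm
convergence agree in $f \cK_1$. So along the subsequence
$F A_m \rightarrow F A$ in norm on product vectors, and hence strongly by
boundedness. This gives
\[
\varphi(F) = \lim_m \| F A_m \Omega \|^2 = \| F A \Omega \|^2 \, .
\]
Letting $f$ increase to $1$ we get $\| A \Omega \|^2 = \varphi(1) = 1$.
Unit vectors which converge weakly to a unit vector converge in norm.
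Hence $A_m \Omega \rightarrow A \Omega$ along the subsequence, and
$\varphi = \omega_A$.

By Proposition~\ref{lift}, the ray $\TT A$ is the same for all weakly
convergent subsequences. Consequently
$\min_{t \in \TT} \| t A_m \Omega - A \Omega \| \rightarrow 0$ along the
whole sequence. If $t_m$ attains this minimum, then
$t_m A_m X \Omega = X t_m A_m \Omega \rightarrow A X \Omega$ for all
$X \in \cN_n' \cap \cN_{n+1}$. The vectors $X \Omega$ are dense and the
sequence is bounded, so $t_m A_m \rightarrow A$ strongly.
\end{proof}

Following \cite{BuSt}, we call a function of excitations \textit{locally
continuous} if it is continuous along the sequences of states appearing in
this proposition. The transition probability introduced there becomes,
under $\Phi$, the usual one. \\[2mm]
\textbf{Definition:} For $\omega_A, \omega_B \in \exc$ put
\[
\omega_A \cdot \omega_B \doteq \Tr (P_A P_B) = |\omega(A^* B)|^2 \, .
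\]
Two excitations are called orthogonal if this number is zero. \\[2mm]
\indent
For completeness we derive its properties, which make up Sect.~3 of
\cite{BuSt}. They require no new idea, and the argument for (ii) is the
one given in \cite{RoRo,BuSt}.

\begin{proposition} \label{transition}
(i) The transition probability is symmetric and takes values in $[0,1]$.
\\[1mm]
(ii) One has
$\omega_A \cdot \omega_B \leq 1 - \frac{1}{4} \| \omega_A - \omega_B \|^2$,
with equality for all pairs of excitations if and only if $\omega$ is pure.
\\[1mm]
(iii) The map $\omega_A, \omega_B \mapsto \omega_A \cdot \omega_B$ is
locally continuous. \\[1mm]
(iv) There are mutually orthogonal excitations $\omega_{A_m}$,
$m \in \NN$, such that $\sum_m \omega_{A_m} \cdot \omega_B = 1$ for all
$\omega_B \in \exc$.
\end{proposition}

\begin{proof}
Part (i) is the Schwarz inequality, and (iii) follows from
Proposition~\ref{continuity}. For (iv), apply the Gram--Schmidt procedure
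to a countable dense subset of $\bN \Omega$. This yields an orthonormal
basis of $\cH$ consisting of vectors $A_m \Omega$, and the claim is
Parseval's identity.

For (ii), the self--adjoint operator $P_A - P_B$ has rank at most two and
trace zero. Its nonzero eigenvalues, if any, are thus $\pm \lambda$, where
$2 \lambda^2 = \Tr \big( (P_A - P_B)^2 \big)
= 2 - 2 \, \omega_A \cdot \omega_B$. In terms of the trace norm,
\[
\omega_A \cdot \omega_B = 1 - \tfrac{1}{4} \| P_A - P_B \|_1^2 \, .
\]
The inequality follows because $\| \Phi(T) \| \leq \| T \|_1$. If $\omega$
is pure, then $\bN'' = \cB(\cH)$. By Kaplansky's theorem the unit ball of
$\bN$ is then strongly dense in that of $\cB(\cH)$, so the two norms agree.
If $\omega$ is not pure, there is a non--scalar unitary $V \in \bN'$. The
vector $V \Omega$ induces $\omega$, and it is not parallel to $\Omega$
since $\Omega$ is cyclic for $\bN$. Choose unit vectors
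$A_m \Omega \rightarrow V \Omega$. Then
$\| \omega_{A_m} - \omega \| \rightarrow 0$, whereas
$\omega_{A_m} \cdot \omega \rightarrow
|\langle V \Omega, \Omega \rangle|^2 < 1$. So equality fails for
large~$m$.
\end{proof}

\section{Products of states}

It remains to establish assertion (d), which comprises Propositions
4.1--4.3 of \cite{BuSt}. For $\psi \in \Span \exc$ we write
$T_\psi \doteq \Phi^{-1}(\psi)$ and carry over the operations of $\bF$.
\\[2mm]
\textbf{Definition:} The *--algebra $\bC$ is the space $\Span \exc$ with
product and involution
\[
\psi_1 \times \psi_2 \doteq \Phi(T_{\psi_1} T_{\psi_2}) \, , \qquad
\psi^\dagger \doteq \Phi(T_\psi^*) \, .
\]
By Lemma~\ref{basic} these operations are well defined, and the axioms of
a *--algebra are inherited from $\bF$. They are the operations considered
in \cite{BuSt}, as the first part of the next result shows.

\begin{proposition} \label{algebra}
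(i) For $\omega_A, \omega_B \in \exc$ one has $\omega_A^\dagger = \omega_A$
and
\[
(\omega_A \times \omega_B)(C) = \omega(A^* B) \, \omega(B^* C A) \, ,
\qquad C \in \bN \, .
\]
This product is zero if and only if the two states are orthogonal. \\[1mm]
(ii) Every $\psi = \psi^\dagger \in \bC$ is a finite sum
$\psi = \sum_m r_m \, \omega_{A_m}$ with real coefficients and mutually
orthogonal excitations. If $\psi \in \Conv \exc$, then $r_m \geq 0$ and
$\sum_m r_m = 1$. \\[1mm]
(iii) The minimal projections of $\bC$ are precisely the excitations.
\end{proposition}

\begin{proof}
Part (i) follows from $P_A^* = P_A$ and
$P_A P_B = \omega(A^* B) \, A E_\Omega B^*$.

For (ii), diagonalize the self--adjoint finite rank operator $T_\psi$.
Eigenvectors for nonzero eigenvalues lie in its range and hence in
$\bN \Omega$. Thus $T_\psi = \sum_m r_m P_{A_m}$ with orthonormal vectors
$A_m \Omega$, and one applies $\Phi$. If $\psi \in \Conv \exc$, then
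$T_\psi$ is a convex combination of one--dimensional projections, so it is
positive and has trace one.

For (iii), each $P_A$ has rank one and is therefore minimal. By the
preceding step, every projection in $\bF$ is an orthogonal sum of
projections of this form.
\end{proof}

The $\bN$--bimodule structure of $\bC$ is also inherited from $\bF$, since
the functionals $C \mapsto \psi(AC)$ and $C \mapsto \psi(CA)$ are
$\Phi(T_\psi A)$ and $\Phi(A T_\psi)$, respectively. Finally, each
excitation defines a linear functional on $\bC$ by
\begin{equation} \label{dual}
\omega_A(\psi) \doteq (\omega_A \times \psi)(1) = \Tr (P_A T_\psi)
= \langle A \Omega, T_\psi \, A \Omega \rangle \, .
\end{equation}

\begin{proposition} \label{gns}
The functionals \eqref{dual} are positive. The GNS representation $\pi$ of
$\bC$ induced by $\omega$ is faithful, and $\pi(\bC)$ is spatially
isomorphic to $\bF$, the algebra generated by the projections $P_A$.
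\end{proposition}

\begin{proof}
By \eqref{dual},
$\omega_A(\psi^\dagger \times \psi) = \| T_\psi A \Omega \|^2 \geq 0$.
For $A = 1$ this shows that the map sending the GNS class of $\psi$ to
$T_\psi \Omega$ is well defined and isometric. Its range
$\bF \Omega = \bN \Omega$ is dense, so it extends to a unitary $W$.
From $T_{\psi_1 \times \psi_2} = T_{\psi_1} T_{\psi_2}$ one obtains
$W \pi(\psi) W^* = T_\psi$, and $\psi \mapsto T_\psi$ is a bijection from
$\bC$ onto $\bF$.
\end{proof}

\section{Summary and outlook}

The pure state behavior of local excitations has been traced back to the
identity \eqref{identity}. It shows that restricting to the local
observables loses no information about the finite rank operators in $\bF$.
Superpositions, extremality and the algebra of states are then the familiar
properties of one--dimensional projections, and local continuity follows
from compactness and the uniqueness of rays.

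The proof of Lemma~\ref{basic} used only that the operators $A_j, B_j$ lie
in a common factor and that $\Omega$ is cyclic for the commutant of this
factor in $\bN$. So let $\bN$ be the union of any upward directed family of
factors $\cN_\alpha$ on a separable Hilbert space of infinite dimension,
and let $\Omega$ be cyclic for each $\cN_\alpha' \cap \bN$. Then all
results above remain valid with the same proofs, except possibly
Propositions \ref{continuity} and \ref{transition}\,(iii). In quantum field
theory on Minkowski space, the cyclicity condition follows from locality
and the Reeh--Schlieder property, applied to a region spacelike to the
given one. The algebraic part of the theory therefore applies directly to
nets of local factors of any type, without the split property which is
invoked in \cite{BuSt} to produce a funnel. Whether local continuity holds
in this generality is not decided here.

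\end{document}
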